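# Exact efficiency of cross-validated bandwidth selection on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when least-squares cross-validation is the best possible bandwidth selector for kernel density estimation on $\mathbb S^d$, $d\ge1$. For densities with $s\ge2$ derivatives, it is locally asymptotically minimax among all selectors, with the exact constant, if and only if $d>4(s-2)$. This holds both for the integrated squared error in excess of the oracle's and for the relative error with respect to the bandwidth minimizing the mean integrated squared error. We find the exact minimax constant of the first risk, and the minimax rate of the second, for every $s$ and $d$. Cross-validation is thus efficient for twice differentiable densities in every dimension, and for four times differentiable densities precisely from dimension nine onward. When $d>4(s-2)$, every selector with a faster rate at smooth densities is infinitely worse than cross-validation, along a subsequence, at a generic density.

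## 1 Introduction

Least-squares cross-validation (CV), due to Rudemo (1982) and Bowman (1984), chooses the bandwidth of a kernel density estimator by minimizing an unbiased estimate of its error. It is optimal to first order (Hall, 1983; Stone, 1984), but so are many other selectors. Choosing among them is a second-order question: how much error does a selector add to that of the best bandwidth, and how little could any selector add?

On the real line, Hall and Marron (1987a) showed that the CV bandwidth has a relative error of order $n^{-1/10}$, and that its integrated squared error (ISE) exceeds the minimum by an amount of order $n^{-1}$. The rate $n^{-1/10}$ cannot be improved if the target is the ISE-optimal bandwidth (Hall and Marron, 1987b). If the target minimizes the mean integrated squared error (MISE), the best rate depends on the smoothness and ranges from $n^{-1/10}$ to $n^{-1/2}$ (Hall and Marron, 1991).

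Exact constants are known for very smooth densities. Fan and Marron (1992) found the information bound for the MISE-optimal bandwidth, which the stabilized selector of Chiu (1991) attains, and Wu and Tsai (2004) treated the multivariate case. Hall and Johnstone (1992) found the bound for the ISE-optimal bandwidth and showed that CV misses it. These results gave CV a reputation for inefficiency, which Loader (1999) disputed. To our knowledge, no exact lower bound is available without the extra smoothness, in any dimension, and CV has not been shown to attain one.

In dimension $d$, the relative rate of CV improves to $n^{-d/(2d+8)}$ (Jones, 1992). On the sphere, the selector was introduced by Hall et al. (1987), and its circular version was analyzed by Tsuruta and Sagae (2020). Chacón et al. (2026) derived its limit distribution on $\mathbb S^d$ for four times differentiable densities. They also found that it overtakes a plug-in selector based on the asymptotic MISE from $d=5$ onward. That competitor is handicapped by the gap between the MISE and its approximation, so the comparison leaves open whether some other selector beats CV in every dimension.

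This paper compares CV with all selectors at once. The contributions are: (*i*) the exact local minimax constant for the excess ISE, for every smoothness $s\ge2$ and dimension $d$; (*ii*) the minimax rate for estimating the MISE-optimal bandwidth, with the exact constant when $s<2+d/4$ or $s\ge4+d/4$; (*iii*) the conclusion that CV is efficient, for either risk, if and only if $d>4(s-2)$; and (*iv*) a version of the lower bounds that holds at fixed, generic densities.

Section 2 introduces the estimator, the smoothness classes and the risks. Section 3 states the main results. Section 4 describes the least favorable experiment behind them, and Section 5 is a discussion. Proofs are in the Supplementary Material.

## 2 Preliminaries

### 2.1 Kernel density estimation

Let $X_1,\dots,X_n$ be independent with density $f$ with respect to the surface measure $\sigma_d$ of $\mathbb S^d$, whose total mass is $\omega_d$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\sigma_d)$, and $R(f)=\|f\|^2$. The estimator is
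$$\hat f(x;h)=\frac1n\sum_{i=1}^nL_h(x,X_i),\qquad L_h(x,y)=c_{d,L}(h)\,L\Big(\frac{1-x^\top y}{h^2}\Big),$$
where $c_{d,L}(h)$ makes $L_h(x,\cdot)$ a density. The following condition is in force throughout.

**A1.** The kernel $L:[0,\infty)\to[0,\infty)$ is three times continuously differentiable, $L(0)>0$, and $|L^{(j)}(t)|\le Ce^{-ct}$ for $0\le j\le3$ and some $c,C>0$.

It covers the von Mises–Fisher (vMF) kernel $L(t)=e^{-t}$. Let $W$ be the density on $\mathbb R^d$ proportional to $L(|z|^2/2)$, and let $\Lambda(|\xi|)$ be its Fourier transform. Set
$$v=\int W^2,\qquad b=\frac1{2d}\int|z|^2W(z)\,dz,\qquad w_1(u)=-2u\Lambda'(u),\qquad w_2=(1-\Lambda)w_1 .$$
For functions on $[0,\infty)$, put $\langle\phi,\phi'\rangle_*=(2\pi)^{-d}\int_{\mathbb R^d}\phi(|\xi|)\phi'(|\xi|)\,d\xi$, with norm $\|\cdot\|_*$. Both $\|w_1\|_*$ and $\|w_2\|_*$ are finite and positive.

### 2.2 Harmonics and smoothness classes

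Standard facts on spherical harmonics are taken from Dai and Xu (2013). The harmonics of degree $\ell$ form a space of dimension $N_\ell$, on which the Laplace–Beltrami operator $\Delta$ equals $-\mu_\ell=-\ell(\ell+d-1)$. Let $\pi_\ell$ be the projection onto this space, and $\Pi_J=\sum_{\ell\le J}\pi_\ell$. A *polynomial* is a finite sum of harmonics.

A zonal kernel has the form $T(x,y)=\omega_d^{-1}\sum_\ell t_\ell N_\ell G_\ell(x^\top y)$, where $G_\ell$ is the Gegenbauer polynomial with $G_\ell(1)=1$. We identify it with the operator $\sum_\ell t_\ell\pi_\ell$ and write
$$\|T\|_\circ^2=\int T(x,y)^2\,\sigma_d(dy)=\omega_d^{-1}\sum_\ell N_\ell t_\ell^2,\qquad U_n(T)=\binom n2^{-1}\sum_{i<j}T(X_i,X_j).$$

Let $\|f\|_{H^s}^2=\sum_\ell(1+\mu_\ell)^s\|\pi_\ell f\|^2$. The class $\mathcal F^s$ consists of the non-uniform densities in either of the following spaces:

- the continuous functions in $H^s$, for real $s\ge2$, with norm $\|\cdot\|_{H^s}+\|\cdot\|_\infty$ (the *Sobolev scale*);
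- the space $C^s(\mathbb S^d)$, for integer $s\ge2$.

Results apply to both scales unless stated otherwise. The open ball of $\mathcal F^s$ with center $f_0$ and radius $\varepsilon$ is $\mathcal F^s(f_0,\varepsilon)$. Positive polynomial densities are dense in $\mathcal F^s$, as convolution with the normalized kernels $(1+x^\top y)^k$ shows.

### 2.3 Risks of a bandwidth selector

Let $\mathrm{ISE}(h)=\|\hat f(\cdot;h)-f\|^2$, and let $h_{\rm MISE}$ minimize $\mathrm{MISE}(h)=\mathbb E\,\mathrm{ISE}(h)$. By Lemma B.4, it exists and is unique for all large $n$ and all $f$ in a small ball around any $f_0\in\mathcal F^s$. It is asymptotic to $c_0n^{-1/(d+4)}$, where
$$c_0=c_0(f)=\Big\{\frac{dv}{4b^2R(\Delta f)}\Big\}^{1/(d+4)}.$$

A *selector* is any positive measurable function $\hat h$ of the sample. Its regret and its relative mean squared error are
$$\mathrm{Reg}_n(\hat h,f)=\mathbb E_f\Big\{\mathrm{ISE}(\hat h)-\inf_{h>0}\mathrm{ISE}(h)\Big\},\qquad \mathrm{MSE}_n(\hat h,f)=\mathbb E_f\Big(\frac{\hat h}{h_{\rm MISE}}-1\Big)^2.$$
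Selectors with smaller regret are exactly those whose density estimator has smaller expected ISE.

For a normalized version $\mathcal R_n$ of either risk, the local minimax constant is
$$\mathcal M_s(\mathcal R_n;f_0)=\lim_{\varepsilon\downarrow0}\liminf_{n\to\infty}\ \inf_{\hat h}\sup_{f\in\mathcal F^s(f_0,\varepsilon)}\mathcal R_n(\hat h,f).$$
The infimum includes selectors that know $f_0$, $s$ and $\varepsilon$. A selector is *efficient* if, for every $f_0\in\mathcal F^s$, its risk $\mathcal R_n(\hat h,f_n)$ converges to $\mathcal M_s(\mathcal R_n;f_0)$ along every sequence $f_n\to f_0$ in $\mathcal F^s$.

## 3 Cross-validation bandwidth selector

Let $\tilde L_h$ be the operator square of $L_h$, and put $K_h=\tilde L_h-2L_h$ and $V(h)=\|L_h\|_\circ^2$. The CV bandwidth $\hat h_{\rm CV}$ minimizes
$$\mathrm{CV}(h)=n^{-1}V(h)+U_n(K_h)$$
over $[n^{-2/d},1]$. When $s\ge2+d/4$ we also use two truncated criteria, modeled on those of Chiu (1991) and Hall and Johnstone (1992):
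$$\mathrm{CV}^M(h)=n^{-1}V(h)+U_n(\Pi_JK_h),\qquad \mathrm{CV}^I(h)=n^{-1}V(h)+U_n(\tilde L_h-2\Pi_JL_h).$$
Here $J=\zeta n^{2/(4s+d)}$ for a fixed $\zeta\in(0,1]$. Their minimizers over $[\hat h_{\rm CV}/2,2\hat h_{\rm CV}]$ are denoted by $\tilde h_M$ and $\tilde h_I$.

### 3.1 Exact risks

Set $\kappa=d(d+4)v$ and define
$$A(f)=\frac{2\,\mathrm{Var}_f\{\Delta f(X)\}}{(d+4)R(\Delta f)},\qquad B(f)=\frac{\|w_1\|_*^2R(f)}{\kappa},\qquad \sigma_{\rm CV}^2(f)=\frac{2c_0^d\|w_2\|_*^2R(f)}{\kappa^2}.$$

**Theorem 3.1.** *Let $f_n\to f_0$ in $\mathcal F^2$, and let the sample of size $n$ be drawn from $f_n$. Then, in distribution and with convergence of all moments,*
$$n^{d/(2d+8)}\Big(\frac{\hat h_{\rm CV}}{h_{\rm MISE}}-1\Big)\to\mathcal N\big(0,\sigma_{\rm CV}^2(f_0)\big),\qquad n\Big\{\mathrm{ISE}(\hat h_{\rm CV})-\inf_h\mathrm{ISE}(h)\Big\}\to\{A(f_0)+B(f_0)\}\chi_1^2.$$

For a fixed density with four derivatives, the first limit is that of Chacón et al. (2026). The second is the spherical counterpart of a result of Hall and Marron (1987a). We need both locally uniformly, with moments, and under only two derivatives.

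### 3.2 Minimax regret

The next theorem is the main result.

**Theorem 3.2.** *Let $s\ge2$ and $f_0\in\mathcal F^s$.*

*(a) If $d>4(s-2)$, then $\mathcal M_s(n\,\mathrm{Reg}_n;f_0)=A(f_0)+B(f_0)$, and $\hat h_{\rm CV}$ is efficient.*

*(b) If $d\le4(s-2)$, then $\mathcal M_s(n\,\mathrm{Reg}_n;f_0)=A(f_0)$, and $\hat h_{\rm CV}$ is not efficient. If $d<4(s-2)$, then $\tilde h_I$ is efficient.*

The term $A$ is the analogue of the bound of Hall and Johnstone (1992), and no amount of smoothness removes it. The term $B$ is what has been regarded as the inefficiency of CV. Part (a) shows that every selector must pay it in full unless the density has at least $2+d/4$ derivatives.

**Corollary 3.1.** *For the vMF kernel and $d>4(s-2)$,*
$$\mathcal M_s(n\,\mathrm{Reg}_n;f)=\frac{d+2}{d+4}R(f)+\frac{2\,\mathrm{Var}_f\{\Delta f(X)\}}{(d+4)R(\Delta f)}.$$

### 3.3 Minimax estimation of the optimal bandwidth

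Put $\gamma=4(s-2)/(4s+d)$.

**Theorem 3.3.** *Let $s\ge2$ and $f_0\in\mathcal F^s$.*

*(a) If $s<2+d/4$, then $\mathcal M_s(n^{d/(d+4)}\mathrm{MSE}_n;f_0)=\sigma_{\rm CV}^2(f_0)$, and $\hat h_{\rm CV}$ is efficient.*

*(b) If $2+d/4\le s<4+d/4$, then $\mathcal M_s(n^{2\gamma}\mathrm{MSE}_n;f_0)=0$. On the Sobolev scale, for every small enough $\varepsilon>0$,*
$$\inf_{\hat h}\sup_{f\in\mathcal F^s(f_0,\varepsilon)}\mathrm{MSE}_n(\hat h,f)\asymp n^{-2\gamma},$$
*and $\tilde h_M$ attains this rate.*

*(c) If $s\ge4+d/4$, then*
$$\mathcal M_s(n\,\mathrm{MSE}_n;f_0)=\frac{4\,\mathrm{Var}_{f_0}\{\Delta^2f_0(X)\}}{(d+4)^2R(\Delta f_0)^2}.$$
*If $s>4+d/4$, then $\tilde h_M$ is efficient.*

The principal novelty is part (a). On the real line, the rate exponents go back to Hall and Marron (1991) and to the work of Bickel and Ritov (1988) on quadratic functionals. Part (c) is the spherical form of the bound of Fan and Marron (1992).

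**Corollary 3.2.** *For either risk, $\hat h_{\rm CV}$ is efficient if and only if $d>4(s-2)$. In particular, it is efficient over $C^2$ for every $d\ge1$, and over $C^4$ if and only if $d\ge9$.*

Under the smoothness assumed by Chacón et al. (2026), the tipping dimension against all competitors is therefore nine. For $s=4$, the best relative rate is $n^{-8/(d+16)}$ when $d\le8$ and $n^{-d/(2d+8)}$ when $d\ge8$. Bandwidth selection first becomes harder as $d$ grows, and it becomes easier exactly when CV becomes optimal.

### 3.4 Comparison with faster selectors

Minimax bounds allow the worst density to change with $n$. The next result concerns fixed densities. The space $\mathcal F^s$ is an open subset of a complete metric space, so the complement of a meager set is dense.

**Theorem 3.4.** *Let $d>4(s-2)$, and let $\hat h$ be any selector.*

*(a) For all $f$ outside a meager subset of $\mathcal F^s$,*
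$$\limsup_{n\to\infty}\frac{\mathrm{Reg}_n(\hat h,f)}{\mathrm{Reg}_n(\hat h_{\rm CV},f)}\ge1,\qquad\limsup_{n\to\infty}\frac{\mathrm{MSE}_n(\hat h,f)}{\mathrm{MSE}_n(\hat h_{\rm CV},f)}\ge1.$$

*(b) Suppose that $\hat h/h_{\rm MISE}-1=o_{\mathbb P}(n^{-d/(2d+8)})$ at every positive non-uniform polynomial density. Then the second upper limit is infinite outside a meager set.*

Part (b) applies to every selector that improves on the rate of CV at smooth densities, including all root-$n$ selectors.

## 4 The least favorable experiment

The threshold has a simple origin. A random perturbation of $f$ with wavelength $h\asymp n^{-1/(d+4)}$ and amplitude $h^{2+d/4}$ is barely detectable. It moves the optimal bandwidth by an amount comparable to the noise of CV, and it is small in $\mathcal F^s$ when $s<2+d/4$. We show that the derivative of the CV criterion is asymptotically the likelihood score for such perturbations.

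Gaussian priors with Gaussian limit experiments are familiar from sharp minimax testing (Ermakov, 1991; Ingster and Suslina, 2003). Related reductions for quadratic functionals appear in Donoho and Nussbaum (1990).

### 4.1 Quadratic scores

A sequence of densities $(f_n)$ is *admissible* if $\sup_n\|f_n\|_\infty<\infty$ and $f_n$ converges in $H^2$ to a non-uniform density $f_0$. We then set $h_n=c_0(f_0)n^{-1/(d+4)}$.

Let $a_n\to0$. Continuous zonal kernels $T_n$ have *profile* $\phi$ at scale $a_n$ if $\phi$ is continuous, the eigenvalues $t_{n,\ell}$ are uniformly bounded, and
$$\max_{\ell\le k/a_n}|t_{n,\ell}-\phi(a_n\ell)|\to0\ \text{ for every }k,\qquad\lim_{k\to\infty}\limsup_n\ a_n^d\sum_{\ell>k/a_n}N_\ell t_{n,\ell}^2=0.$$
The default scale is $h_n$. For $\phi\in C_c(0,\infty)$, the kernels $T_n^\phi$ with eigenvalues $\phi(a_n\ell)$ have profile $\phi$.

Let $P_n$ be the empirical measure and $P_f$ the law with density $f$. Hoeffding's decomposition defines the degenerate statistic $D_n^f$:
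$$U_n(T)=\langle f,Tf\rangle+2(P_n-P_f)Tf+D_n^f(T).\tag{1}$$
For $\vartheta=(\phi,\psi)$, where $\psi\in L^2(\sigma_d)$ and $\phi$ is the profile of some $T_n$, define
$$S_n^f(\vartheta)=\tfrac12nh_n^{d/2}D_n^f(T_n)+\sqrt n\,(P_n-P_f)\psi,$$
$$(\vartheta,\vartheta')=\tfrac12R(f_0)\langle\phi,\phi'\rangle_*+\mathrm{Cov}_{f_0}\{\psi(X),\psi'(X)\},\qquad|\vartheta|^2=(\vartheta,\vartheta).$$
By Lemmas B.2 and B.3, the choice of $T_n$ affects $S_n^f$ only by $o_{\mathbb P}(1)$.

**Lemma 4.1.** *Along an admissible sequence, $S_n^{f_n}(\vartheta)\to\mathcal N(0,|\vartheta|^2)$ in distribution.*

Let $\hat h_{\rm ISE}$ minimize the ISE over $[n^{-2/d},1]$. Put $\alpha_n=(\kappa h_n^{-d}/2)^{1/2}$ and $\psi_0=4b\{c_0^{d+4}/(2\kappa)\}^{1/2}\Delta f_0$, and set
$$\vartheta_1=\Big(-\frac{2c_0^{d/2}w_2}{\kappa},0\Big),\quad\vartheta_2=\Big(-\sqrt{2/\kappa}\,w_1,\psi_0\Big),\quad\vartheta_3=(0,\psi_0),\quad\vartheta_4=\Big(0,\frac{-2\Delta^2f_0}{(d+4)R(\Delta f_0)}\Big).$$
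Their squared norms are, in order, $\sigma_{\rm CV}^2$, $A+B$, $A$, and the constant of Theorem 3.3(c).

**Proposition 4.1.** *Along an admissible sequence,*
$$n^{d/(2d+8)}\log(\hat h_{\rm CV}/h_{\rm MISE})=S_n^{f_n}(\vartheta_1)+o_{\mathbb P}(1),\tag{2}$$
$$\alpha_n\log(\hat h_{\rm CV}/\hat h_{\rm ISE})=S_n^{f_n}(\vartheta_2)+o_{\mathbb P}(1).\tag{3}$$
*If also $f_n\to f_0$ in $H^s$, then*
$$\alpha_n\log(\tilde h_I/\hat h_{\rm ISE})=S_n^{f_n}(\vartheta_3)+Y_n+o_{\mathbb P}(1),\qquad s\ge2+d/4,\tag{4}$$
$$\sqrt n\log(\tilde h_M/h_{\rm MISE})=S_n^{f_n}(\vartheta_4)+Y_n+o_{\mathbb P}(1),\qquad s\ge4+d/4,\tag{5}$$
$$n^\gamma\log(\tilde h_M/h_{\rm MISE})=Y_n+o_{\mathbb P}(1),\qquad2+d/4\le s<4+d/4.\tag{6}$$
*In each case $\limsup_n\mathbb EY_n^2\le C\zeta$, with $C$ independent of $\zeta$. In (4) and (5), one may take $Y_n=0$ if the inequality on $s$ is strict.*

*All five left-hand sides have bounded moments of every order. For this last assertion, convergence in $H^s$ may be replaced by boundedness in $H^s$.*

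### 4.2 Local asymptotic normality

Let $f_0$ be a polynomial density. Let $\vartheta=(\phi,\psi)$, where $0\le\phi\in C_c(0,\infty)$ and $\psi$ is a polynomial with $\int\psi f_0=0$. Take a real orthonormal basis of harmonics $(Y_{\ell j})$ and independent standard normal variables $(Z_{\ell j})$. Define
$$g=\sum_{\ell,j}\{n^{-1}a_n^{d/2}\phi(a_n\ell)\}^{1/2}Z_{\ell j}Y_{\ell j},\qquad\bar g=g+n^{-1/2}\psi,\qquad f=f_0(1+\bar g).\tag{7}$$

**Proposition 4.2.** *Let $f_0\in\mathcal F^s$ be a polynomial and $a_n=h_n$. Assume that $\phi=0$ or $s<2+d/4$. There is $\varepsilon_n\to0$ such that, with probability tending to one, $\|\bar g\|_\infty\le1$ and $f\in\mathcal F^s(f_0,\varepsilon_n)$. Condition on this event, draw the sample from $f$, and call the resulting joint law $Q_{n,\vartheta}$.*

*(a) If $\vartheta'=(\phi',\psi')$ with $\psi'$ a polynomial, then under $Q_{n,\vartheta}$,*
$$S_n^{f_0}(\vartheta')=S_n^f(\vartheta')+(\vartheta,\vartheta')+o_{\mathbb P}(1).$$

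*(b) Let $\mathcal L_{n,\vartheta}$ be the density of the law of the sample with respect to $P_{f_0}^n$. Under $f_0$, it has bounded second moment and*
$$\mathcal L_{n,\vartheta}=\exp\{S_n^{f_0}(\vartheta)-|\vartheta|^2/2\}+o_{\mathbb P}(1).$$

It follows that any selector with an expansion like those of Proposition 4.1 is unimprovable.

**Proposition 4.3.** *Let $f_0\in\mathcal F^s$ be a polynomial, and let $h^\star$ be $h_{\rm MISE}$ or $\hat h_{\rm ISE}$. Suppose that some selector $\tilde h$ and constants $\rho_n$ satisfy*
$$\rho_n\log(\tilde h/h^\star)=S_n^{f_n}(\vartheta^\star)+o_{\mathbb P}(1)$$
*along every sequence $f_n\to f_0$ in $\mathcal F^s$. Here $\vartheta^\star=(\phi^\star,\psi^\star)$, the function $\psi^\star$ is a polynomial, and either $\phi^\star=0$ or $s<2+d/4$. Then, for each $c<|\vartheta^\star|^2$, there are $k<\infty$ and $\varepsilon_n\to0$ such that*
$$\liminf_n\ \inf_{\hat h}\sup_{f\in\mathcal F^s(f_0,\varepsilon_n)}\mathbb E_f\min\{\rho_n^2\log^2(\hat h/h^\star),k\}\ge c.$$

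## 5 Discussion

The blessing of dimensionality described by Chacón et al. (2026) reflects an optimality property of CV. Improving on CV requires $2+d/4$ derivatives, and any fixed smoothness falls short of this in high dimension. Below the threshold, both the rate and the constant of CV are the best possible. This includes its slow $n^{-1/10}$ rate on the circle.

The truncated selectors use the value of $s$, and some such dependence is unavoidable. By Theorem 3.4(b), no selector has the optimal rate for $h_{\rm MISE}$ both at a smoothness below $2+d/4$ and at one above it.

All results are asymptotic with $d$ fixed. We have not determined the exact constant over a fixed ball in Theorem 3.3(b). We expect the same theory to hold on $\mathbb R^d$, but have proved it only on the sphere.

---

# Supplementary material

Section A proves the results of the main text. It relies on Section B, which does not use Section A.

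Throughout, $c$ and $C$ are positive constants that may change from line to line. Criteria are regarded as functions of $\tau=\log h$, and $\partial=\partial/\partial\tau$. We write $Y=\mathcal O(a)$ if $(\mathbb E|Y|^p)^{1/p}\le C_pa$ for every $p$. Events hold *with overwhelming probability* (w.o.p.) if their complements have probability $O(n^{-p})$ for every $p$.

Along an admissible sequence we write $f=f_n$, $P=P_f$ and $D_n=D_n^f$, and we set
$$\tau_n=\log h_n,\qquad I_n=[\tau_n-1,\tau_n+1],\qquad\Gamma=4(d+4)b^2R(\Delta f_0),$$
$$M(\tau)=n^{-1}V(h)+\|f-L_hf\|^2.$$
Note that $nh_n^{d+4}=c_0^{d+4}$ and $\Gamma c_0^{d+4}=\kappa$. Hence $\alpha_n^2=n\Gamma h_n^4/2$ and $n^{-1/2}h_n^2\asymp n^{-1}h_n^{-d/2}\asymp h_n^{4+d/2}$.

A limit that holds along every sequence $f_n\to f_0$ holds uniformly on balls whose radii tend to zero. It therefore also holds under priors carried by such balls.

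## A Proofs of the main results

**Proof of Lemma 4.1.** By Lemmas B.2 and B.3, we may approximate in mean square and assume that $\psi$ is bounded and $T_n=T_n^\phi$ with $\phi\in C_c(0,\infty)$. We use the martingale method of Hall (1984). Put $\bar\psi=\psi-P\psi$ and
$$\Psi(x,y)=h_n^{d/2}\{T_n(x,y)-T_nf(x)-T_nf(y)+\langle f,T_nf\rangle\}.$$
Then $S_n^f(\vartheta)=\sum_i\xi_i$, with martingale differences
$$\xi_i=n^{-1/2}\bar\psi(X_i)+(n-1)^{-1}\sum_{j<i}\Psi(X_i,X_j).$$

As an operator on $L^2(P)$, $\Psi$ has norm $O(h_n^{d/2})$. Also $\|\Psi\|_\infty=O(h_n^{-d/2})$ and $\sup_y\mathbb E\Psi(X,y)^2=O(1)$. By Lemma B.2, $\mathbb E\Psi(X_1,X_2)^2\to R(f_0)\|\phi\|_*^2$.

Let $q(y)=\mathbb E\bar\psi(X)\Psi(X,y)$ and $\Psi_2(y,z)=\mathbb E\Psi(X,y)\Psi(X,z)$. The sum of the conditional variances is
$$P\bar\psi^2+\frac2{\sqrt n(n-1)}\sum_j(n-j)q(X_j)+\frac2{(n-1)^2}\sum_{j<k}(n-k)\Psi_2(X_j,X_k)+\frac1{(n-1)^2}\sum_j(n-j)\Psi_2(X_j,X_j).$$
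The second and third terms are centered. Their variances are at most $CPq^2$ and $C\,\mathbb E\Psi_2(X_1,X_2)^2$, both of which are $O(h_n^d)$ by the operator bound. The last term has variance $O(1/n)$ and mean tending to $R(f_0)\|\phi\|_*^2/2$. So the sum tends to $|\vartheta|^2$ in probability.

Finally, $\mathbb E\Psi^4=O(h_n^{-d})$ gives $\sum_i\mathbb E\xi_i^4=O(n^{-1}+n^{-2}h_n^{-d})\to0$. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) applies. ∎

**Proof of Proposition 4.1.** Let $\tau^\circ=\log h_{\rm MISE}$. We use the notion of a regular criterion and the formula (12) from Lemma B.4. Since $\partial\mathrm{MISE}(\tau^\circ)=0$ and $\mathrm{MISE}=M-n^{-1}\|L_hf\|^2$, Lemma B.1(b) gives
$$\partial M(\tau^\circ)=O(h_n^2/n)=o(h_n^4n^{-1/2}).\tag{8}$$

*Proof of (2).* By (1), $\partial(\mathrm{CV}-M)=2(P_n-P)\partial K_hf+D_n(\partial K_h)$. Lemma B.1(b) and convergence in $H^2$ give
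$$\|\partial K_hf\|^2\le Ch^4\sum_\ell\min(1,h^2\mu_\ell)^2\mu_\ell^2\|\pi_\ell f\|^2=o(h^4).$$
The linear term is thus $o_{\mathbb P}(h_n^{4+d/2})$. At $\tau^\circ$, the kernel $\partial K_h$ has profile $w_2$. Therefore
$$nh_n^{d/2}\,\partial\mathrm{CV}(\tau^\circ)=S_n^f(2w_2,0)+o_{\mathbb P}(1),$$
and (12) yields (2).

*Proof of (3) and (4).* We have $\mathrm{ISE}=n^{-1}V+(1-n^{-1})U_n(\tilde L_h)-2P_nL_hf+R(f)$. Hence, for $1\le j\le3$ and with $T=\partial^jL_h$,
$$\partial^j(\mathrm{CV}^I-\mathrm{ISE})=2\langle f,(\mathrm{Id}-\Pi_J)Tf\rangle-2(P_n-P)(2\Pi_J-\mathrm{Id})Tf-2D_n(\Pi_JT)+\mathcal O(n^{-1})\tag{9}$$
on $I_n$. The last term is $n^{-1}U_n(\partial^j\tilde L_h)$. The same identity holds for $\mathrm{CV}$, with $\Pi_J$ replaced by $\mathrm{Id}$.

In both cases the linear term is $\mathcal O(h_n^{4+d/2})$. For $j=1$, Lemma B.1(b) and dominated convergence give $h^{-2}(2\Pi_J-\mathrm{Id})Tf\to2b\Delta f_0$ in $L^2$. For CV, the kernel $-2\partial L_h$ has profile $w_1$, so
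$$nh_n^{d/2}\,\partial(\mathrm{CV}-\mathrm{ISE})(\tau^\circ)=S_n^f\big(2w_1,-4bc_0^{(d+4)/2}\Delta f_0\big)+o_{\mathbb P}(1).$$
Both $\partial\mathrm{CV}(\tau^\circ)$ and $\partial\mathrm{ISE}(\tau^\circ)$ are $\mathcal O(h_n^{4+d/2})$. Apply (12) to each and subtract. Since $\alpha_n/(\Gamma h_n^4)=nh_n^{d/2}(2\kappa)^{-1/2}$, this gives (3).

For $\mathrm{CV}^I$, put $e_n=\|(\mathrm{Id}-\Pi_J)f\|_{H^s}^2$. It is bounded, and it tends to zero if $f_n\to f_0$ in $H^s$. The first term of (9) is at most $Ch_n^2J^{2-2s}e_n$ in absolute value. This is $O(h_n^{4+d/2}e_n)$, because $s\ge2+d/4$ implies $J^{2-2s}=O(n^{-1/2})$.

Since $\|\Pi_JT\|_\circ\le Ch_n^2J^{2+d/2}$, the third term of (9) is $\mathcal O\{h_n^{4+d/2}(h_nJ)^{2+d/2}\}$. Here $h_nJ\to0$ if $s>2+d/4$, and $h_nJ=c_0\zeta$ if $s=2+d/4$.

By these bounds and (13), $\mathrm{CV}^I$ is regular. W.o.p. its minimizer on $I_n$ lies in the search interval, and that interval is contained in $I_n$. Formula (12) now gives (4), with $Y_n$ coming from the third term.

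*Proof of (5) and (6).* For $1\le j\le3$, the eigenvalues of $T=\partial^jK_h$ are at most $Ch^4\mu_\ell^2$ in absolute value, and
$$\partial^j(\mathrm{CV}^M-M)=-\langle f,(\mathrm{Id}-\Pi_J)Tf\rangle+2(P_n-P)\Pi_JTf+D_n(\Pi_JT).$$
After division by $h_n^4$, the three terms are respectively
$$O(J^{4-2s}e_n)=O(n^{-\gamma}e_n),\qquad\mathcal O(n^{-1/2}J^{(4-s)_+}),\qquad\mathcal O(n^{-1}J^{4+d/2})=\mathcal O(\zeta^{4+d/2}n^{-\gamma}).$$
Thus $\mathrm{CV}^M$ is regular.

If $s<4+d/4$, the middle bound is $o(n^{-\gamma})$, and (8) and (12) give (6). If $s\ge4+d/4$, then $\gamma\ge1/2$, with equality only at $s=4+d/4$. In this case $h^{-4}\Pi_J\partial K_hf\to4b^2\Delta^2f_0$ in $L^2$. Since $8b^2/\Gamma=2/\{(d+4)R(\Delta f_0)\}$, we obtain (5).

*Moments.* On the event where (12) holds, the $\mathcal O$-bounds above control all moments. Its complement has probability $O(n^{-p})$ for every $p$, and the left-hand sides are always bounded by a power of $n$. ∎

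**Proof of Proposition 4.2.** Put $\delta=f-f_0$. By Lemma B.5(a), $\int\delta=0$ for large $n$, and $\|g\|_\infty=o_{\mathbb P}(h_n^{2+d/4-\eta})$ for every $\eta>0$. The polynomial $f_0g$ has degree $O(1/h_n)$. By Bernstein's inequality, its norm on either scale is at most $Ch_n^{-s}\|g\|_\infty$. This tends to zero in probability when $s<2+d/4$, which proves the first assertion.

(a) Let $T_n$ have profile $\phi'$. Subtracting the decompositions (1) for $f$ and for $f_0$ gives
$$D_n^{f_0}(T_n)=D_n^f(T_n)+\langle\delta,T_n\delta\rangle+2(P_n-P_f)T_n\delta.$$
By Lemma B.5(b), $\|\delta\|^2=O_{\mathbb P}(n^{-1}h_n^{-d/2})$. After multiplication by $nh_n^{d/2}$, the last term therefore has conditional variance $O_{\mathbb P}(h_n^{d/2})$.

By the orthogonality in Lemma B.5(a), $\langle\delta,T_n\delta\rangle=\langle f_0g,T_nf_0g\rangle+O(n^{-1})$. Hence $nh_n^{d/2}\langle\delta,T_n\delta\rangle\to R(f_0)\langle\phi,\phi'\rangle_*$ in probability. The same orthogonality gives $\sqrt n\langle\delta,\psi'\rangle=\int\psi\psi'f_0$. These facts prove (a).

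(b) Write $S_n=S_n^{f_0}(\vartheta)$. By Lemma 4.1 and (a), $S_n$ tends in law to $\mathcal N(0,|\vartheta|^2)$ under $f_0$, and to $\mathcal N(|\vartheta|^2,|\vartheta|^2)$ under $Q_{n,\vartheta}$.

Let $e(x)=\exp(x-|\vartheta|^2/2)$, $e_k=\min(e,k)$, and $S\sim\mathcal N(0,|\vartheta|^2)$. Then
$$\mathbb E_{f_0}\{\mathcal L_{n,\vartheta}-e_k(S_n)\}^2=\mathbb E_{f_0}\mathcal L_{n,\vartheta}^2-2\,\mathbb E_{Q_{n,\vartheta}}e_k(S_n)+\mathbb E_{f_0}e_k(S_n)^2.$$
By Lemma B.5(c), the first term has upper limit at most $\exp|\vartheta|^2=\mathbb Ee(S)^2$. The other two expectations converge to $\mathbb E\,e(S)e_k(S)$ and $\mathbb E\,e_k(S)^2$. The upper limit of the left-hand side is thus at most $\mathbb E\{e(S)-e_k(S)\}^2$, which vanishes as $k\to\infty$. Since $S_n$ is tight, (b) follows. ∎

**Proof of Proposition 4.3.** We may assume $|\vartheta^\star|>0$. Choose $\eta=(\phi,\psi)$ with $|\eta|=1$ such that $r=(\eta,\vartheta^\star)$ satisfies $r^2>c$. This can be done with $\phi\in C_c(0,\infty)$, with $\psi$ a centered polynomial, and with $\phi=0$ if $\phi^\star=0$. Choose $k$ such that $\varrho(x)=\min(x^2,k)$ satisfies $\mathbb E\varrho(rZ)>c$, where $Z\sim\mathcal N(0,1)$.

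Consider estimating $rt$ from one $\mathcal N(t,1)$ observation, with loss $\varrho$. Under the prior $\mathcal N(0,u^2)$, the Bayes risk is $\mathbb E\varrho\{rZu(1+u^2)^{-1/2}\}$, which exceeds $c$ for large $u$. The loss is bounded and uniformly continuous. By discretization, there is a finitely supported prior $(p_t)$, say on $[-t_0,t_0]$, whose Bayes risk also exceeds $c$.

Let $\theta_t=(t_0|\phi|,0)+t\eta$. Its first component is nonnegative, so Proposition 4.2 applies to it. Take a common $\varepsilon_n$ for the finitely many values of $t$. Given any selector $\hat h$, define the statistic
$$\hat\theta_n=\rho_n\log(\hat h/\tilde h)+S_n^{f_0}(\vartheta^\star)-(\theta_0,\vartheta^\star).$$
By the hypothesis and Proposition 4.2(a), under $Q_{n,\theta_t}$,
$$\rho_n\log(\hat h/h^\star)=\hat\theta_n-rt+o_{\mathbb P}(1),$$
with a remainder that does not depend on $\hat h$. Up to $o(1)$, the supremum in the statement is therefore at least
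$$\sum_tp_t\,\mathbb E_{f_0}\{\mathcal L_{n,\theta_t}\varrho(\hat\theta_n-rt)\}\ge\mathbb E_{f_0}\inf_y\sum_tp_t\mathcal L_{n,\theta_t}\varrho(y-rt).$$

The last integrand is a nonnegative continuous function of the likelihood ratios. By Proposition 4.2(b), Lemma 4.1 and the Cramér–Wold device, these converge jointly in law to
$$\exp(S_0-|\theta_0|^2/2)\exp(tZ'-t^2/2),\qquad Z'=S_1-(\theta_0,\eta).$$
Here $(S_0,S_1)$ is centered normal, and its covariance is the Gram matrix of $\theta_0$ and $\eta$. After the change of measure by the first factor, $Z'$ is standard normal. By Fatou's lemma, the lower limit is at least the Bayes risk of $(p_t)$, which exceeds $c$. ∎

**Proof of Theorem 3.1.** W.o.p., each of our three selectors equals $h_n\{1+o(1)\}$. On that event, by Lemma B.4(c),
$$\frac{\hat h}{h_{\rm MISE}}-1=\{1+o(1)\}\log\frac{\hat h}{h_{\rm MISE}},\qquad n\{\mathrm{ISE}(\hat h)-\inf\mathrm{ISE}\}=\{1+o(1)\}\alpha_n^2\log^2\frac{\hat h}{\hat h_{\rm ISE}}.\tag{10}$$
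Both left-hand sides are always bounded by a power of $n$, since $\hat h\in[n^{-2/d}/2,2]$ and $\mathrm{ISE}(h)\le Ch^{-d}$. The theorem follows from (2), (3), Lemma 4.1 and the moment bounds. ∎

**Proof of Theorem 3.2 and of Theorem 3.3(a), (c).** *Upper bounds.* Theorem 3.1 covers CV. The same argument, with (4) and (5), gives the limiting risks of $\tilde h_I$ and $\tilde h_M$ when the inequalities on $s$ are strict.

In the boundary cases, the upper limit of the risk along any sequence $f_n\to f_0$ is at most $(|\vartheta_j|+C\zeta^{1/2})^2$, with $j=3$ or $4$. By a diagonal argument, this also bounds $\mathcal M_s$. Now let $\zeta\to0$.

*Lower bounds.* The claimed constants are continuous in $f_0\in\mathcal F^s$. Every ball around $f_0$ contains balls around polynomial densities arbitrarily close to $f_0$. It therefore suffices to bound the minimax risk over every ball with a polynomial center.

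If $s<2+d/4$, apply Proposition 4.3 to (2) and (3). In the other cases, apply it to (4) and (5), with $s+1$ in place of $s$. This makes the inequalities strict, and the shrinking balls of $\mathcal F^{s+1}$ eventually lie in the given ball.

It remains to pass from the truncated logarithmic loss to our risks. For the regret, this is Lemma B.4(c). For the relative error, if $\rho_n\to\infty$, then
$$\min\{\rho_n^2(e^x-1)^2,k\}-\min(\rho_n^2x^2,k)\to0$$
uniformly in $x$. Finally, $B>0$, so CV is not efficient in Theorem 3.2(b). ∎

**Proof of Theorem 3.3(b).** By (6) and (10), the local constant is at most $C\zeta$ for every $\zeta$, and so it is zero.

Let $\varepsilon<\|f_0-\omega_d^{-1}\|$. Since $s>2$, every sequence in the Sobolev ball has a subsequence that converges in $H^2$ to a non-uniform density. The moment bound in Proposition 4.1 then shows that $\tilde h_M$ has risk $O(n^{-2\gamma})$ uniformly on the ball.

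For the lower bound, we may again take $f_0$ to be a polynomial. Use (7) with $a_n=n^{-2/(4s+d)}$, $\psi=0$ and $\phi=\eta\phi_1$. Here $\phi_1\ge0$ is nonzero and supported in $[u_0,2u_0]$, and $u_0,\eta>0$ are small constants. Then $n^{-1}a_n^{-d/2}=a_n^{2s}$, and $h_n/a_n$ is bounded.

For large $n$, the degrees of $\delta=f_0g$ lie in $[u_0/(2a_n),3u_0/a_n]$. Fix $u_0$ so small that, by Lemma B.1(b), the eigenvalues of $\partial K_h$ on this band are at least $ch_n^4a_n^{-4}$ when $h\sim h_n$.

By Lemma B.5, for some $c_1>0$ and with probability tending to one,
$$c_1\eta/2\le a_n^{-2s}\|\delta\|^2\le2c_1\eta,\qquad\|g\|_\infty\le n^{-1/8}.$$
Condition on this event, and let $Q_n$ be the resulting law of the sample. On the event, $\|\delta\|_{H^s}^2\le C\eta$ and $\|\delta\|_{H^2}\to0$. For small $\eta$, the densities $f=f_0+\delta$ thus lie in the ball and form admissible sequences with limit $f_0$.

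Let $\tau^\circ$ be the logarithm of the MISE-optimal bandwidth of $f_0$. Since $\langle f_0,\partial K_h\delta\rangle=0$, the MISE of $f$ satisfies
$$\partial\mathrm{MISE}(\tau^\circ)=\langle\delta,\partial K_h\delta\rangle+O(h_n^2/n)\ge ch_n^4a_n^{2s-4}=ch_n^4n^{-\gamma}.$$
By (12), $\log h_{\rm MISE}(f)\le\tau^\circ-2c_2n^{-\gamma}$ for some $c_2>0$.

For any selector, let $F=\{\log\hat h\le\tau^\circ-c_2n^{-\gamma}\}$. Lemma B.5(c) and the Cauchy–Schwarz inequality give $Q_n(F)^2\le CP_{f_0}^n(F)$. Hence $\max\{P_{f_0}^n(F),Q_n(F^c)\}\ge c$. On each of these events the relative error is at least $cn^{-\gamma}$, which proves the lower bound. ∎

**Proof of Corollaries 3.1 and 3.2.** For the vMF kernel, $v=(4\pi)^{-d/2}$ and $w_1(u)=2u^2e^{-u^2/2}$. Thus $\|w_1\|_*^2=d(d+2)v$, which gives Corollary 3.1.

For $s\ge2+d/4$, Theorem 3.3 gives $\mathcal M_s(n^{d/(d+4)}\mathrm{MSE}_n;f_0)=0<\sigma_{\rm CV}^2(f_0)$. The rest of Corollary 3.2 restates Theorems 3.2 and 3.3(a). ∎

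**Proof of Theorem 3.4.** Let $\mathcal R_n$ be either normalized risk of $\hat h$. Let $c(f)>0$ be the limiting risk of CV, which is continuous in $f$.

Every point of $\mathcal F^s$ has a neighborhood on which $\mathcal R_n$ is lower semicontinuous for all large $n$. Indeed, the excess ISE is continuous in $f$ for each sample. By Lemma B.4, on a small ball and for large $n$, $\log h_{\rm MISE}$ is the unique minimizer on $I_n$ of a jointly continuous function, so it is continuous in $f$ as well. Fatou's lemma gives the claim.

(a) The exceptional set is contained in the union of the sets
$$E_k=\{f:\mathcal R_n(f)\le c(f)-1/k\text{ for all }n\ge k\}.$$
If $E_k$ were dense in a ball, its defining inequality would hold throughout a smaller ball for all large $n$. This contradicts Theorem 3.2(a) or 3.3(a). So each $E_k$ is nowhere dense.

(b) Now let $\mathcal R_n=\rho_n^2\mathrm{MSE}_n$ with $\rho_n=n^{d/(2d+8)}$, and let $E_k=\{f:\mathcal R_n(f)\le k\text{ for all }n\ge k\}$. Suppose that $E_k$ is dense in a ball. Then $\mathcal R_n\le k$ for large $n$ on a ball centered at a positive polynomial $f_0$.

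By the hypothesis and (2),
$$\rho_n\log(\hat h/\hat h_{\rm CV})+S_n^{f_0}(\vartheta_1)\to0$$
in probability under $f_0$. The likelihood ratios have bounded second moments, so the same holds under every $Q_{n,\vartheta}$. By (2) and Proposition 4.2(a), under $Q_{n,\vartheta}$,
$$\rho_n\log\{\hat h/h_{\rm MISE}(f)\}\to-(\vartheta,\vartheta_1)$$
in probability. Since $w_2\ne0$, we can choose $\vartheta=(\phi,0)$ with $\phi\ge0$ and $(\vartheta,\vartheta_1)^2>k$. Fatou's lemma then contradicts $\mathcal R_n\le k$. ∎

## B Auxiliary results

Let $\lambda_\ell(h)$ be the eigenvalues of $L_h$, and put $\beta_\ell=1-\lambda_\ell$. The eigenvalues of $K_h$ are $\beta_\ell^2-1$.

**Lemma B.1.** *Let $0\le j\le3$ and $0<h\le2$. The terms $o(1)$ refer to $h\to0$ and do not depend on $\ell$.*

*(a) We have $\|\partial^jL_h\|_\infty\le Ch^{-d}$ and $\|\partial^jL_h\|_\circ\le Ch^{-d/2}$, and the same bounds hold for $\tilde L_h$. Also $V(h)\ge ch^{-d}$ and $\partial^jV=h^{-d}\{(-d)^jv+o(1)\}$.*

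*(b) We have $|\partial^j\beta_\ell|\le C\min(1,h^2\mu_\ell)$ and $\partial^j\beta_\ell=h^2\mu_\ell\{2^jb+o(1)+O(h^2\mu_\ell)\}$.*

*(c) If $h\sim a_n\to0$, then $L_h$, $-2\partial L_h$ and $\partial K_h$ have profiles $\Lambda$, $w_1$ and $w_2$.*

*(d) For $\ell\ge1$ and $h_1>0$, we have $\sup_{h\ge h_1}|\lambda_\ell(h)|<1$, the supremum extending to all $h\ge h_1$.*

*Proof.* Let $\theta$ be the angle between $x$ and $y$, and put $q=(1-\cos\theta)/h^2$. Then $\partial^jL(q)=\{(-2q\,d/dq)^jL\}(q)$, which is bounded by $Ce^{-c\theta^2/h^2}$. The integral $c_{d,L}(h)^{-1}$ is at least $ch^d$, and its derivatives are $O(h^d)$. Hence
$$|\partial^jL_h|\le Ch^{-d}e^{-c\theta^2/h^2}.$$
For $\theta=h|z|$ and $h\to0$, dominated convergence and the quotient rule give
$$h^d\partial^jL_h\to W_j(z)=\partial_\tau^j\{e^{-d\tau}W(e^{-\tau}z)\}\big|_{\tau=0}.$$

Integration in polar coordinates gives the assertions of (a) on $L_h$ and $V$. It also shows that the eigenvalues of $\partial^jL_h$ are bounded. The bounds for $\tilde L_h$ follow from this, the product rule and the Cauchy–Schwarz inequality.

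For (b), write $\partial^j\beta_\ell=\int\partial^jL_h\,\{1-G_\ell(\cos\theta)\}$. On $[-1,1]$ we have $|G_\ell|\le1$, $|G_\ell'|\le G_\ell'(1)=\mu_\ell/d$ and $|G_\ell''|\le\mu_\ell^2$. Moreover,
$$\int\partial^jL_h\,(1-\cos\theta)=h^2\{2^jdb+o(1)\}.$$
Taylor's formula for $G_\ell$ at $1$ proves (b).

For (c), use Laplace's formula $G_\ell(\cos\theta)=\mathbb E(\cos\theta+iU\sin\theta)^\ell$, where $U$ is a coordinate of a uniform point of $\mathbb S^{d-1}$. It shows that $G_\ell\{\cos(h|z|)\}-\mathbb Ee^{ih\ell|z|U}\to0$, uniformly for bounded $h\ell$ and $z$. So, uniformly for bounded $h\ell$, the eigenvalue $\partial^j\lambda_\ell$ is approximated by the Fourier transform of $W_j$ at radius $h\ell$. For $j=0,1$ these transforms are $\Lambda(u)$ and $u\Lambda'(u)$.

Also $h^d\|\partial^jL_h\|_\circ^2\to\int W_j^2$. By Plancherel's identity and the Riemann sums in the proof of Lemma B.2, this gives the tail condition. Finally, $\partial K_h$ has eigenvalues $-2(1-\lambda_\ell)\partial\lambda_\ell$, so its profile is $w_2$.

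For (d), $|G_\ell(\cos\theta)|<1$ almost everywhere, so $|\lambda_\ell(h)|<1$. The function $\lambda_\ell$ is continuous and tends to zero as $h\to\infty$. ∎

**Lemma B.2.** *Let $T_n$ and $T_n'$ have profiles $\phi$ and $\phi'$ at scale $a_n$. Then $a_n^d\|T_n-T_n'\|_\circ^2\to\|\phi-\phi'\|_*^2$. If the densities $f_n$ are uniformly bounded and converge to $f_0$ in $L^2$, then*
$$a_n^d\iint T_n(x,y)T_n'(x,y)f_n(x)f_n(y)\,\sigma_d(dx)\,\sigma_d(dy)\to R(f_0)\langle\phi,\phi'\rangle_*.$$

*Proof.* We have $N_\ell/\omega_d\sim(2\pi)^{-d}\omega_{d-1}\ell^{d-1}$. The first claim is therefore the convergence of Riemann sums, combined with the tail condition.

The bilinear form in the second claim is bounded by $Ca_n^d\|T_n\|_\circ\|T_n'\|_\circ$. By approximation and polarization, we may assume $T_n=T_n'=T_n^\phi$ with $0\ne\phi\in C_c(0,\infty)$. The recurrence
$$(2\ell+d-1)\,t\,G_\ell(t)=(\ell+d-1)G_{\ell+1}(t)+\ell G_{\ell-1}(t)$$
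gives, for large $n$,
$$a_n^d\int x^\top y\;T_n(x,y)^2\,\sigma_d(dy)=\frac{2a_n^d}{\omega_d}\sum_{\ell\ge1}N_\ell\frac{\ell+d-1}{2\ell+d-1}\phi(a_n\ell)\phi(a_n\ell+a_n)\to\|\phi\|_*^2.$$
Under the probability kernel $T_n(x,y)^2/\|T_n\|_\circ^2$, the mean of $x^\top y$ thus tends to one. The corresponding operators are contractions of $L^2$ that converge strongly to the identity. The claim follows. ∎

**Lemma B.3.** *For uniformly bounded densities, functions $u$ and zonal kernels $T$,*
$$(P_n-P)u=\mathcal O(n^{-1/2}\|u\|+n^{-1}\|u\|_\infty),\qquad D_n(T)=\mathcal O(n^{-1}\|T\|_\circ+n^{-2}\|T\|_\infty).$$
*The supremum norms may be dropped for second moments. They may also be dropped if $u$ and $T$ have degree at most $J$, with $J^d=O(n)$.*

*Proof.* The first bound is Bernstein's moment inequality. For the second, let $\Psi$ be a bounded symmetric kernel with $\mathbb E\Psi(x,X)=0$ for all $x$. Theorem 3.2 of Giné et al. (2000), together with decoupling (de la Peña and Giné, 1999, Theorem 3.1.1), gives
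$$\sum_{i\ne j}\Psi(X_i,X_j)=\mathcal O\Big[n\{\mathbb E\Psi(X_1,X_2)^2\}^{1/2}+n^{1/2}\sup_x\{\mathbb E\Psi(x,X)^2\}^{1/2}+\|\Psi\|_\infty\Big].$$
For the centered version of $T$, both square roots are at most $C\|T\|_\circ$, because $\|Tf\|_\infty\le\|T\|_\circ\|f\|$.

Second moments are computed directly. In degree at most $J$, the Cauchy–Schwarz inequality gives $\|u\|_\infty\le CJ^{d/2}\|u\|$ and $\|T\|_\infty\le CJ^{d/2}\|T\|_\circ$. ∎

Call a random criterion $\Phi$ *regular* if, w.o.p.,
$$\sup_{I_n}|\partial^j(\Phi-M)|=o(h_n^4),\qquad j=1,2.\tag{11}$$
Here and in the next lemma, the terms $o(\cdot)$ are bounded by deterministic sequences.

**Lemma B.4.** *The following statements hold along every admissible sequence.*

*(a) W.o.p., a regular $\Phi$ has a unique minimizer $\tau_\Phi$ on $I_n$, and $\tau_\Phi=\tau_n+o(1)$. For every $\tau^\circ=\tau_n+o(1)$,*
$$\tau_\Phi-\tau^\circ=-\{1+o(1)\}\frac{\partial\Phi(\tau^\circ)}{\Gamma h_n^4}.\tag{12}$$

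*(b) The criteria $\Phi=\mathrm{MISE},\mathrm{ISE},\mathrm{CV}$ are regular, and $\partial^j(\Phi-M)=\mathcal O(h_n^{4+d/2})$ on $I_n$ for $1\le j\le3$. W.o.p., $\tau_\Phi$ is the unique global minimizer. The range is $h>0$ for the first two criteria and $h\in[n^{-2/d},1]$ for CV.*

*(c) W.o.p., the second identity in (10) holds whenever $\hat h=h_n\{1+o(1)\}$. For each $k$, uniformly in $h>0$,*
$$\min[n\{\mathrm{ISE}(h)-\inf\mathrm{ISE}\},k]=\min\{\alpha_n^2\log^2(h/\hat h_{\rm ISE}),k\}+o(1).$$

*Proof.* By Lemma B.1 and convergence in $H^2$, the functions $x\mapsto h_n^{-4}M(\tau_n+x)$ converge locally uniformly, together with their first two derivatives, to
$$M_\infty(x)=b^2R(\Delta f_0)\big(4d^{-1}e^{-dx}+e^{4x}\big).$$
We have $M_\infty''>0$, $M_\infty'(0)=0$ and $M_\infty''(0)=\Gamma$. Part (a) follows from (11) and the mean value theorem for $\partial\Phi$.

For (b), put $m(h)=n^{-1}h^{-d}+h^4$, and fix $\ell_0\ge1$ with $\pi_{\ell_0}f_0\ne0$. Lemma B.1(a), (b) and (d), applied to this degree, give $M\ge cm$ on $(0,1]$ for large $n$.

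We add a term free of $h$ to CV, following Scott and Terrell (1987). Then (1) gives
$$\begin{aligned}\mathrm{CV}+R(f)+2(P_n-P)f&=M+2(P_n-P)(\mathrm{Id}-L_h)^2f+D_n(K_h),\\ \mathrm{ISE}&=M+2(P_n-P)(\tilde L_h-L_h)f+D_n(\tilde L_h)-n^{-1}U_n(\tilde L_h),\\ \mathrm{MISE}&=M-n^{-1}\|L_hf\|^2.\end{aligned}$$
Write any of these as $M+Y$, and let $n^{-2/d}\le h\le1$.

The functions to which $P_n-P$ is applied, and their first three derivatives in $\tau$, have $L^2$ norm $O(h^2)$ and supremum norm $O(h^{-d/2})$. By Lemmas B.1 and B.3, the degenerate terms and their derivatives are $\mathcal O(n^{-1}h^{-d/2})$, and the remaining terms are $\mathcal O(n^{-1})$. Thus
$$\partial^jY=\mathcal O\big[\{m(h)/n\}^{1/2}\big],\qquad0\le j\le3.$$

On an interval $I$ of length at most two, and for any $\tau'\in I$,
$$\sup_I|\partial^jY|\le|\partial^jY(\tau')|+\int_I|\partial^{j+1}Y|.\tag{13}$$
Apply Minkowski's inequality and sum over unit intervals in $\tau$. The bounds $(nm)^{-1/2}$ decrease geometrically on both sides of $\tau_n$. Therefore
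$$\sup_{n^{-2/d}\le h\le1}|\partial^jY|/m=\mathcal O(h_n^{d/2}),\qquad0\le j\le2.$$
By Markov's inequality, these suprema are at most $h_n^{d/4}$ w.o.p. This proves regularity and shows that $M+Y=\{1+o(1)\}M$ uniformly on the range.

The limit $M_\infty$ and the bound $M\ge cm$ give $M\ge M(\tau_n)+ch_n^4$ on the part of the range outside $I_n$. The same then holds for $M+Y$.

It remains to treat the ISE and MISE outside the range. For $h<n^{-2/d}$, positivity of the kernel gives
$$\mathrm{ISE}(h)\ge n^{-1}V(h)-2\|f\|_\infty\ge cn-C.$$
For $h>1$, let $\bar\lambda=\sup_{h\ge1}|\lambda_{\ell_0}(h)|<1$, and let $\hat p=n^{-1}\sum_i\pi_{\ell_0}(\cdot,X_i)$. Projection onto degree $\ell_0$ gives
$$\mathrm{ISE}(h)^{1/2}\ge(1-\bar\lambda)\|\pi_{\ell_0}f\|-\|\hat p-\pi_{\ell_0}f\|.$$
The right-hand side is at least $c$ w.o.p. Taking expectations bounds the MISE in both regions. This proves (b).

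These bounds also show that, w.o.p. and for all $h>0$,
$$\mathrm{ISE}(h)-\inf\mathrm{ISE}\ge ch_n^4\min\{1,\log^2(h/\hat h_{\rm ISE})\}.$$
When $h=h_n\{1+o(1)\}$, Taylor's formula shows that the left-hand side is $\frac12\{\Gamma+o(1)\}h_n^4\log^2(h/\hat h_{\rm ISE})$. Since $nh_n^4\to\infty$, part (c) follows. ∎

**Lemma B.5.** *In (7), let $a_n\asymp n^{-\nu}$ with $0<\nu\le1/(d+4)$.*

*(a) For large $n$, the degrees of $g$ and $f_0g$ lie in $[c/a_n,C/a_n]$. In particular, both functions are eventually orthogonal to all polynomials of any fixed degree. For every $\eta>0$, we have $\|g\|_\infty=o_{\mathbb P}(n^{\eta-1/2}a_n^{-d/4})$.*

*(b) If $T_n$ has profile $\phi'$ at scale $a_n$, then, in probability,*
$$na_n^{d/2}\langle f_0g,T_nf_0g\rangle\to R(f_0)\langle\phi,\phi'\rangle_*,\qquad na_n^{d/2}\|f_0g\|^2\to\frac{R(f_0)}{(2\pi)^d}\int_{\mathbb R^d}\phi(|\xi|)\,d\xi.$$

*(c) Condition $g$ on an event $E_n$ whose probability tends to one and on which $\|\bar g\|_\infty\le1$. The likelihood ratio $\mathcal L_n$ of the resulting mixture with respect to $P_{f_0}^n$ satisfies*
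$$\limsup_n\mathbb E_{f_0}\mathcal L_n^2\le\exp|\vartheta|^2.$$

*Proof.* (a) Multiplication by $f_0$ changes degrees by at most $\deg f_0$. The variable $g(x)$ is centered normal, with a variance that does not depend on $x$ and satisfies
$$na_n^{d/2}\,\mathbb Eg(x)^2\to(2\pi)^{-d}\int\phi(|\xi|)\,d\xi.$$
Hence $\|g\|_{L^p}=O_{\mathbb P}(n^{-1/2}a_n^{-d/4})$ for every finite $p$. Now apply Nikolskii's inequality $\|g\|_\infty\le Ca_n^{-d/p}\|g\|_{L^p}$ with $p$ large.

(b) The covariance operator of $g$ is $\Sigma=n^{-1}a_n^{d/2}T_n^\phi$, and $\operatorname{tr}\Sigma^2=O(n^{-2})$. The first quadratic form has mean $a_n^d\iint T_nT_n^\phi f_0f_0$, whose limit is given by Lemma B.2. The mean of the second follows from the display above.

Both are Gaussian quadratic forms in uniformly bounded operators. Their variances are therefore at most $Cn^2a_n^d\operatorname{tr}\Sigma^2=O(a_n^d)$.

(c) Let $(g',E_n')$ be an independent copy of $(g,E_n)$. By (a), $\int f_0\bar g=0$ for large $n$. On $E_n\cap E_n'$ we have $|\int\bar g\bar g'f_0|\le1$. Thus
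$$\mathbb E_{f_0}\mathcal L_n^2=\mathbb E\Big\{\Big(1+\int\bar g\bar g'f_0\Big)^n\,\Big|\,E_n\cap E_n'\Big\}\le\mathbb P(E_n)^{-2}\,\mathbb E\exp\Big(n\int\bar g\bar g'f_0\Big).$$

By the orthogonality in (a),
$$n\int\bar g\bar g'f_0=\int\psi^2f_0+Z^\top\Xi Z'.$$
Here $Z$ and $Z'$ are the two vectors of normal coefficients, and $\Xi=n\Sigma^{1/2}f_0\Sigma^{1/2}$, with $f_0$ acting by multiplication. The operator norm of $\Xi$ is $O(a_n^{d/2})$, and Lemma B.2 gives $\operatorname{tr}\Xi^2\to R(f_0)\|\phi\|_*^2$. Consequently,
$$\mathbb E\exp(Z^\top\Xi Z')=\det(\mathrm{Id}-\Xi^2)^{-1/2}\to\exp\{R(f_0)\|\phi\|_*^2/2\},$$
which proves (c). ∎
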